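\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rk}{Remark}
\newtheorem{cor}{Corollary}

\numberwithin{equation}{section}

\begin{document}
\title[Gibbs measures for the Potts model in an arbitrary field]{Translation-invariant splitting Gibbs measures for the Potts model in an arbitrary external field on a Cayley tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In zero field, the ferromagnetic $q$-state Potts model on a Cayley tree of order $k\geq2$ has at most $2^q-1$ translation-invariant splitting Gibbs measures (TISGMs). Bogachev and Rozikov conjectured that this bound survives in an external field.

We prove the bound for all $k$, all $q$ and every field vector. More generally, it holds for each $q$-state model whose transfer matrix is the inverse of an M-matrix, which includes the SOS model. For the Potts model in any field we find the sharp threshold beyond which there are always exactly $2^q-1$ TISGMs. Under an explicit gap condition, satisfied by the zero field and by every fixed field at low temperature, we give the exact number of TISGMs together with all critical values.

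We also show that, beyond a second explicit threshold, exactly $q$ of the TISGMs are extreme Gibbs measures.
\end{abstract}
\maketitle

\section{Introduction}

K\"ulske, Rozikov and Khakimov \cite{KRK} counted the translation-invariant splitting Gibbs measures (TISGMs) of the ferromagnetic $q$-state Potts model on a Cayley tree of order $k$, at every temperature and in zero field. The largest number that occurs is $2^q-1$. Their proof uses the permutation symmetry of the model: a homogeneous boundary law takes at most two values, so the problem reduces to polynomials with two sign changes. An external field destroys this structure.

Bogachev and Rozikov \cite{BR} studied a field which singles out one spin value. They found the region in which the TISGM is unique, and they obtained the bound $2^q-1$ in a few special cases, among them $q=2$ and $k=2$. Supported by computations, they conjectured that the bound holds for all $q$ and $k$. We know of no earlier proof of this conjecture, and of no count for general field vectors. For the extremality of TISGMs see \cite{KR}, \cite{JL}, \cite[Chapter 5]{Ro}. For the finite-state SOS model see \cite{RS}, \cite{KRs}, which mainly treat three spin values. Existence results for general transfer operators are in \cite{AHKM}, \cite{AM}.

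Our main result is Theorem \ref{t1}. It allows an arbitrary field vector, settles the conjecture, and contains the count of \cite{KRK} as a special case. The idea behind the upper bound is to count complex solutions. The fixed point equation has $k^q$ of them, and we consider only those whose coordinates lie in the sector $|\arg\zeta|<\pi/(k-1)$. A maximum principle shows that no solution enters or leaves this sector while the coupling between different spin values is switched off. For the decoupled system the count is immediate. This argument uses only the signs of the entries of the inverse transfer matrix, and so it gives the more general Theorem \ref{t2}. The exact counts then come from a family of functions of one real variable. Continuation from a decoupled system is a familiar tool for proving existence of solutions \cite{MA}, \cite{AHKM}; the sector is what turns it into an upper bound valid at all temperatures.
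\bigskip

{\it Cayley tree.} Let $\Gamma^k=(V,L)$, $k\geq2$, be the infinite tree in which every vertex has $k+1$ neighbors. Edges are written $\langle x,x'\rangle$. Fix a root $x^0$, and let $W_n$ and $V_n$ be the sphere and the ball of radius $n$ around it. For $x\in W_n$, the set of neighbors of $x$ in $W_{n+1}$ is denoted by $S(x)$.

{\it The model.} Spins take values in $\Phi=\{1,\dots,q\}$, $q\geq2$. The Potts Hamiltonian with field $\alpha\in\mathbb R^q$ is
$$H(\sigma)=-J\sum_{\langle x,x'\rangle\in L}\delta_{\sigma(x)\sigma(x')}-\sum_{x\in V}\alpha_{\sigma(x)},\qquad J>0 .$$
We order the spin values so that $\alpha_1\geq\dots\geq\alpha_q$. At temperature $T=1/\beta$ put
$$\theta=e^{\beta J},\qquad w_i=e^{\beta\alpha_i},\qquad Q_{ij}=1+(\theta-1)\delta_{ij}.$$
We regard $\theta>1$ and $w$ as independent parameters; this covers all temperatures and all fields. A general {\it $q$-state model} is given by a symmetric $q\times q$ {\it transfer matrix} $Q$ with positive entries and a vector $w\in(0,\infty)^q$.

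{\it Gibbs measure.} Given vectors $z_x\in(0,\infty)^q$, define probability distributions on $\Phi^{V_n}$, $n\geq1$, by
$$\mu_n(\sigma)=Z_n^{-1}\prod_{\langle x,x'\rangle\subset V_n}Q_{\sigma(x)\sigma(x')}\prod_{x\in V_{n-1}}w_{\sigma(x)}\prod_{x\in W_n}z_{\sigma(x),x}.$$
They are the marginals of one measure on $\Phi^V$ if and only if, for each $x\neq x^0$,
$$z_{i,x}\propto w_i\prod_{x'\in S(x)}(Qz_{x'})_i,\qquad i\in\Phi,$$
where $\propto$ means equality up to a factor independent of $i$ (see \cite[Chapter 12]{Ge}, \cite[Theorem 2.1]{BR}). That measure is a Gibbs measure, called a {\it splitting Gibbs measure} (SGM).

As in \cite{KRK}, a {\it TISGM} is an SGM for which $z_x=z$ does not depend on $x$; in \cite{BR} such measures are called completely homogeneous. The condition on the {\it boundary law} $z$ is
\begin{equation}\label{bl}
z_i\propto w_i\,(Qz)_i^k,\qquad i\in\Phi .
\end{equation}
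The TISGM is the tree-indexed Markov chain with transition matrix
\begin{equation}\label{P}
P_{ij}=\frac{Q_{ij}z_j}{(Qz)_i}.
\end{equation}
Since $P$ determines $z$ up to a scalar, TISGMs correspond bijectively to the positive solutions of (\ref{bl}) modulo scalars.

\section{Results}

The function $g(y)=y/(1+y)^k$ increases on $(0,y_0]$ and decreases on $[y_0,\infty)$, where $y_0=1/(k-1)$. For $t\geq0$ let $u(t)\leq y_0\leq v(t)$ be the positive solutions of
$$g(y)=g(y_0)e^{-t}.$$
Thus $u$ decreases from $y_0$ to $0$, and $v$ increases from $y_0$ to $\infty$. Put
$$\Delta_i=\ln(w_1/w_i),\qquad I=\{i:\Delta_i=0\},\qquad r=|I|,$$
and for $A\subset\Phi$ define
\begin{equation}\label{E}
E_A(s)=1+\sum_{i\in A}v(s+\Delta_i)+\sum_{i\notin A}u(s+\Delta_i),\qquad s\geq0 .
\end{equation}
The critical values of $\theta$ are
$$\tau_A=E_A(0),\qquad \theta_A=\min_{s\geq0}E_A(s)\quad(A\neq\emptyset),\qquad \theta_*=\theta_{\Phi\setminus\{1\}}.$$
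They depend only on $k$, $q$ and $w$. Finally, let
$$\mathcal A=\{A\neq\emptyset:\ 2|A\cap I|<r\},\qquad \mathcal A_0=\{A:\ 2|A\cap I|=r\},\qquad n_r=\sum_{1\leq m<r/2}\binom rm .$$

\begin{thm}\label{t1}
Let $k\geq2$, $q\geq2$, and let $w$ be arbitrary. The number $N(\theta)$ of TISGMs of the ferromagnetic Potts model has the following properties.
\begin{itemize}
\item[1.] $N(\theta)\leq2^q-1$ for every $\theta>1$.

\item[2.] $N(\theta)=2^q-1$ for every $\theta>\theta_*$, whereas $N(\theta_*)<2^q-1$.

\item[3.] $\theta_*\geq1+q/(k-1)$, with equality only for $w_1=\dots=w_q$.

\item[4.] Suppose that
\begin{equation}\label{gap}
\sum_{i\notin I}\frac{w_i}{w_1-w_i}\leq1 .
\end{equation}
Then for every $\theta>1$
\begin{equation}\label{count}
\begin{split}
N(\theta)={}&1+2\,\#\{A\in\mathcal A:\theta_A<\theta\}+\#\{A\in\mathcal A:\theta_A=\theta\}\\
&+\#\{A\in\mathcal A_0:\theta_A<\theta\}-n_r\,\#\{B\subset\Phi\setminus I:\tau_B=\theta\}.
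\end{split}
\end{equation}
\end{itemize}
\end{thm}

\begin{rk}
Condition (\ref{gap}) holds whenever each $w_i$ either equals $w_1$ or is at most $w_1/q$. Here are two examples.
\begin{itemize}
\item[1)] In zero field the sum in (\ref{gap}) is empty, $\theta_A$ depends only on $|A|$, and $\theta_*=\tau_\emptyset=1+q/(k-1)$. Formula (\ref{count}) then gives the numbers in \cite[Theorem 1]{KRK}.
\item[2)] Let $w=(w_1,1,\dots,1)$ with $w_1\geq q$, a field of the type considered in \cite{BR}. Then $\mathcal A$ consists of the non-empty subsets of $\{2,\dots,q\}$, and $\theta_A=\theta_{|A|}$ with $\theta_1<\dots<\theta_{q-1}=\theta_*$. For $\theta_m<\theta<\theta_{m+1}$ there are $1+2\sum_{j=1}^m\binom{q-1}{j}$ TISGMs.
\end{itemize}
If (\ref{gap}) fails and $\theta\leq\theta_*$, the TISGMs are still described by Proposition \ref{pred} and bounded by part 1, but we do not obtain a closed formula for their number.
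\end{rk}

If the field $\alpha$, rather than $w$, is held fixed while the temperature is lowered, some spin values may drop out of the count.

\begin{cor}\label{c1}
Fix $J>0$ and $\alpha\in\mathbb R^q$ with $\alpha_1-\alpha_i\neq(k-1)J$ for all $i$. For all sufficiently small $T$ there are exactly $2^\ell-1$ TISGMs, where
$$\ell=\#\{i:\ \alpha_1-\alpha_i<(k-1)J\}.$$
\end{cor}

Part 1 of Theorem \ref{t1} is a special case of the next result.

\begin{thm}\label{t2}
Let the transfer matrix $Q$ of a $q$-state model be invertible, and let all off-diagonal entries of $Q^{-1}$ be non-positive. Then for every $k\geq2$ and every $w$ the model has at most $2^q-1$ TISGMs.
\end{thm}

For comparison, B\'ezout's theorem gives the bound $k^q-1$ for any invertible $Q$. So the content of Theorem \ref{t2} is for $k\geq3$.

\begin{cor}\label{c2}
For every $k\geq2$ and every $w$, each of the following models has at most $2^q-1$ TISGMs:
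\begin{itemize}
\item[1.] the Potts model with spin-dependent couplings, $Q_{ij}=1+c_i\delta_{ij}$ with all $c_i>0$;
\item[2.] the ferromagnetic SOS model, $Q_{ij}=\rho^{|i-j|}$ with $0<\rho<1$.
\end{itemize}
For fixed $w$ and all sufficiently small $\rho$, the SOS model has exactly $2^q-1$ TISGMs.
\end{cor}

\begin{rk}
Theorem \ref{t2} becomes false if the hypothesis is replaced by positive semidefiniteness of $Q$. Take $k\geq3$, $q\geq k+2$, $2/k<c<1$, $w_i=1$, and $Q_{ij}=1+c\cos(2\pi(i-j)/q)$. Put
$$z_j=\big(1+b\cos(2\pi j/q-\varphi_0)\big)^k,\qquad m_l(b)=\frac1{2\pi}\int_0^{2\pi}\cos^l\!\varphi\,(1+b\cos\varphi)^k\,d\varphi .$$
Since $q>k+1$, we have $(Qz)_j=q\big(m_0(b)+c\,m_1(b)\cos(2\pi j/q-\varphi_0)\big)$. The function $c\,m_1(b)-b\,m_0(b)$ is positive for small $b>0$ and negative at $b=1$, so it has a zero $b\in(0,1)$. For this $b$, every $\varphi_0$ gives a solution of (\ref{bl}). Hence there is a continuum of TISGMs.
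\end{rk}

\begin{rk}
Our counts do not change if translation invariance is understood as invariance under a vertex-transitive group of automorphisms, as in \cite{BR}. An SGM invariant in this sense has the same one-site marginal at all vertices. Its marginal on an edge $\langle x,x'\rangle$, $x'\in S(x)$, has the form $a_iQ_{ij}z_{j,x'}$. By Sinkhorn's theorem \cite{Si}, the row and column sums of such a matrix determine $z_{x'}$ up to a scalar. So the measure is a TISGM.
\end{rk}

Our last result concerns extremality in the set of all Gibbs measures. Put
$$\kappa=\frac1{\sqrt k-1},\qquad \theta_{KS}=E_\Phi\Big(\ln\frac{g(y_0)}{g(\kappa)}\Big).$$
In zero field $\theta_{KS}=1+q/(\sqrt k-1)$.

\begin{thm}\label{t3}
Consider the ferromagnetic Potts model with $k\geq2$, $q\geq 2$ and arbitrary $w$.
\begin{itemize}
\item[1.] A TISGM is extreme if the second largest eigenvalue $\lambda$ of its transition matrix satisfies $k\lambda\leq1$.
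\item[2.] If $\theta>\theta_*$, at least $q$ of the $2^q-1$ TISGMs are extreme.
\item[3.] If $\theta>\theta_{KS}$, exactly $q$ of them are extreme.
\end{itemize}
\end{thm}

\begin{rk}
In zero field the extremality of the $q$ ordered states goes back to Ganikhodjaev (see \cite[Chapter 5]{Ro}), and explicit regions of (non-)extremality of the other states were found in \cite{KR} for $k=2$. We do not decide the extremality of the remaining measures for $\theta_*<\theta\leq\theta_{KS}$; this includes the reconstruction problem for the free state. By \cite[Theorem 2]{JL}, each of the $2^q-q-1$ non-extreme measures in part 3 has an extremal decomposition without atoms.
\end{rk}

\section{Proofs}

We begin with a general model satisfying the hypothesis of Theorem \ref{t2}, and write $M=Q^{-1}$. Since $k>1$, each positive solution of (\ref{bl}) has exactly one scalar multiple with $z_i=w_i(Qz)_i^k$. Setting $\zeta=Qz$, we see that TISGMs correspond bijectively to the positive solutions of
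\begin{equation}\label{LE}
w_i\zeta_i^k=(M\zeta)_i,\qquad i\in\Phi .
\end{equation}

We use the following standard facts about holomorphic maps $G:\mathbb C^q\to\mathbb C^q$ (see \cite[Chapter 5]{GH}). A bounded zero set is finite. The multiplicity of an isolated zero, that is, its local Brouwer degree, is a positive integer, and it equals $1$ if the Jacobian there is non-singular. If $\Omega$ is a bounded open set with no zero on its boundary, then $\deg(G,\Omega,0)$ is the sum of the multiplicities of the zeros in $\Omega$. This degree is unchanged by homotopies without zeros on $\partial\Omega$.

\begin{pro}\label{pkey}
The positive solutions of (\ref{LE}) are isolated in $\mathbb C^q$, and the sum of their multiplicities is at most $2^q-1$.
\end{pro}

\begin{proof}
Write $M=D-C$, where $D$ is diagonal and $C$ is symmetric and non-negative with zero diagonal. The graph on $\Phi$ with edges $\{i,j\}$, $C_{ij}>0$, is connected: otherwise $M$, and hence $Q$, would be block diagonal. For $t\in[0,1]$ put
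$$M_t=D-tC,\qquad G_t(\zeta)_i=w_i\zeta_i^k-(M_t\zeta)_i .$$
Let $\mathbf 1=(1,\dots,1)$. The positive vector $\mathbf e=Q\mathbf 1$ satisfies $M_t\mathbf e\geq M\mathbf e=\mathbf 1$. So the symmetric matrix ${\rm diag}(\mathbf e)M_t\,{\rm diag}(\mathbf e)$ is strictly diagonally dominant with positive diagonal. Hence $M_t$ is positive definite.

In particular, $\|M_t\zeta\|$ is comparable to $\|\zeta\|$ uniformly in $t$, where $\|\cdot\|$ is the maximum norm. Therefore there are constants $0<c_1<c_2$ such that every non-zero solution $\zeta\in\mathbb C^q$ of $G_t(\zeta)=0$, $t\in[0,1]$, lies in
$$\Omega_0=\{\zeta:\ c_1<\|\zeta\|<c_2\}.$$
Thus all zeros of $G_t$ are isolated. At a zero of $G_0$, each coordinate $\zeta_i$ is either $0$ or a $(k-1)$-th root of $D_{ii}/w_i>0$, and the Jacobian is non-singular. If $k=2$, we get $\deg(G_1,\Omega_0,0)=\deg(G_0,\Omega_0,0)=2^q-1$, and the proof is complete.

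Let now $k\geq3$, and put
$$\Sigma=\Big\{\xi\in\mathbb C\setminus\{0\}:\ |\arg\xi|<\frac{\pi}{k-1}\Big\},\qquad \Omega=\Omega_0\cap\Sigma^q,\qquad \omega=e^{\pi\sqrt{-1}/(k-1)} .$$
We claim that $G_t$ has no zero on $\partial\Omega$ for $0<t\leq1$.

Suppose that $\zeta$ is such a zero. Then $\zeta\neq0$, all its coordinates lie in $\overline\Sigma$, and at least one lies on $\partial\Sigma$. After complex conjugation if necessary, this coordinate lies on the line $\omega\mathbb R$. Since $2\pi/(k-1)\leq\pi$, we have
\begin{equation}\label{half}
{\rm Im}(\bar\omega\zeta_j)\leq0\qquad\mbox{for all }j .
\end{equation}
Let $i$ be any index with $\zeta_i\in\omega\mathbb R$. Since $\omega^k=-\omega$, also $\zeta_i^k\in\omega\mathbb R$, and the $i$-th equation gives
$$t\sum_jC_{ij}\,{\rm Im}(\bar\omega\zeta_j)={\rm Im}\big(\bar\omega(D_{ii}\zeta_i-w_i\zeta_i^k)\big)=0 .$$
By (\ref{half}), $\zeta_j\in\omega\mathbb R$ whenever $C_{ij}>0$. By connectedness, $\zeta=\omega\chi$ with $\chi\in\mathbb R^q$, and the equations become $(M_t\chi)_i=-w_i\chi_i^k$.

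Now $\chi_i^{k+1}\geq0$ for all $i$. For $k=3$ this holds because the exponent is even. For $k\geq4$ it holds because $\overline\Sigma\cap\omega\mathbb R=\omega[0,\infty)$. Hence
$$\chi^{T}M_t\chi=-\sum_iw_i\chi_i^{k+1}\leq0 .$$
This forces $\chi=0$, a contradiction, and the claim is proved.

It follows that $\deg(G_t,\Omega,0)$ is constant on $(0,1]$. The only $(k-1)$-th root of $D_{ii}/w_i$ in $\overline\Sigma$ is the positive one. So $G_0$ has exactly $2^q-1$ zeros in $\overline\Omega$, all non-singular. By compactness and the implicit function theorem, for small $t>0$ the map $G_t$ has at most $2^q-1$ zeros in $\overline\Omega$, all non-singular. Thus $\deg(G_1,\Omega,0)\leq2^q-1$. All positive solutions of (\ref{LE}) lie in $\Omega$, and every zero in $\Omega$ has positive multiplicity. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} and Corollary \ref{c2}]
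The theorem is immediate from Proposition \ref{pkey}.

For $Q_{ij}=1+c_i\delta_{ij}$ we have
$$(Q^{-1})_{ij}=-\frac1{c_ic_j\big(1+\sum_lc_l^{-1}\big)},\qquad i\neq j .$$
For $Q_{ij}=\rho^{|i-j|}$ the inverse is tridiagonal, and the entries next to the diagonal equal $-\rho/(1-\rho^2)$. So Theorem \ref{t2} applies to both models.

The matching lower bound is perturbative, as in \cite{AHKM}. Consider the $C^1$ system $\zeta_i=\sum_jQ_{ij}w_j\max(\zeta_j,0)^k$ on $\mathbb R^q$. At $\rho=0$ it has $2^q-1$ non-zero solutions, with $\zeta_i\in\{0,w_i^{-1/(k-1)}\}$, and all of them are non-singular. They persist for small $\rho>0$. They are then positive, because all entries of $Q$ are positive.
\end{proof}

From now on $Q$ is the Potts matrix. The next proposition takes the place of the two-value property \cite[Proposition 1]{KRK}.

\begin{pro}\label{pred}
Normalize boundary laws $y=(y_1,\dots,y_q)$ by $\sum_iy_i=\theta-1$. The boundary laws of the TISGMs are exactly the vectors
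\begin{equation}\label{yA}
y_i=\begin{cases}v(s+\Delta_i),& i\in A,\\ u(s+\Delta_i),& i\notin A,\end{cases}
\end{equation}
where $A\subset\Phi$, $s\geq0$ and $E_A(s)=\theta$. The vector determines $s$. It determines $A$ if $s>0$, and it determines only $A\setminus I$ if $s=0$.
\end{pro}

\begin{proof}
With this normalization $(Qy)_i=(\theta-1)(1+y_i)$, so (\ref{bl}) says that $g(y_i)/w_i$ does not depend on $i$. Define $s\geq0$ by $g(y_1)=g(y_0)e^{-s}$. The condition then reads $g(y_i)=g(y_0)e^{-s-\Delta_i}$, which is (\ref{yA}). The normalization is the equation $E_A(s)=\theta$. The last statement holds because $u(t)=v(t)$ only for $t=0$.
\end{proof}

We need some estimates for $u$ and $v$. For $t>0$ put
$$\xi=(k-1)v(t)-1>0,\qquad \eta=1-(k-1)u(t)\in(0,1),$$
$$a(t)=\frac{(1+\xi)(k+\xi)}{k\xi},\qquad b(t)=\frac{(1-\eta)(k-\eta)}{k\eta},\qquad \gamma(t)=\frac{k\eta^{-2}-1}{k-1}>1 .$$
Both $u$ and $v$ solve the differential equation
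\begin{equation}\label{ode}
\frac{dy}{dt}=\frac{y(1+y)}{(k-1)y-1}.
\end{equation}
From this we obtain
\begin{equation}\label{der}
v'=\frac{k\,a}{(k-1)^2},\qquad u'=-\frac{k\,b}{(k-1)^2},\qquad a'=\frac{1-k\xi^{-2}}{k-1}\,a,\qquad b'=-\gamma b .
\end{equation}

\begin{lemma}\label{l1}
For $t>0$ the following hold.
\begin{itemize}
\item[(i)] $\xi/(1+\xi)\leq\eta\leq\xi/\sqrt{1+\xi}$. In particular $\eta<\xi$, that is, $u+v>2y_0$.
\item[(ii)] $a-b>1$, and $a-b$ stays bounded as $t\to0$.
\item[(iii)] $a'+\gamma a>\gamma$.
\item[(iv)] $b(t)\leq1/(e^t-1)$.
\item[(v)] $a'\geq-a$ if $t\geq\ln2$.
\item[(vi)] $y_0\,e^{t/(k-1)}\leq v(t)\leq\big(e^t/g(y_0)\big)^{1/(k-1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (\ref{ode}), $K_+(\xi)=K_-(\eta)=t/(k-1)$, where
$$K_\pm(x)=\int_0^x\frac{p\,dp}{(1\pm p)(k\pm p)} .$$
For $\psi(x)=x/(1+x)$ we compute
$$(K_-\circ\psi)'(x)=\frac{x}{(1+x)(k+(k-1)x)}\leq K_+'(x).$$
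Hence $K_-(\psi(\xi))\leq K_-(\eta)$, which is the lower bound.

Now let $\psi(x)=x/\sqrt{1+x}$. The upper bound is trivial if $\psi(\xi)\geq1$. Otherwise $0<1-\psi(x)\leq1/(1+x)$ on $[0,\xi]$, and there
$$(K_-\circ\psi)'(x)=\frac{x(2+x)}{2(1+x)^2(1-\psi)(k-\psi)}\geq\frac{x(2+x)}{2(1+x)(k+x)}\geq K_+'(x).$$
Hence $K_-(\psi(\xi))\geq K_-(\eta)$, which is the upper bound.

(ii) We have
$$a-b=\frac{2(k+1)}k+\frac{\xi-\eta}k-\Big(\frac1\eta-\frac1\xi\Big),$$
and $0<1/\eta-1/\xi\leq1$ by (i).

(iii) We have $a>(1+\xi)/\xi$, and $1-\eta^2/\xi^2\geq\xi/(1+\xi)$ by (i). So (\ref{der}) gives
$$a'+\gamma a=\frac{k}{(k-1)\eta^2}\,a\Big(1-\frac{\eta^2}{\xi^2}\Big)>\frac k{(k-1)\eta^2}>\gamma .$$

(iv) Since $u=g(y_0)e^{-t}(1+u)^k\leq y_0e^{-t}$, we have $1-\eta\leq e^{-t}$. Now use $b\leq(1-\eta)/\eta$.

(v) Since $g(y_0)/g(2y_0)=\frac12(1+1/k)^k<2$, we have $v(t)\geq2y_0$ for $t\geq\ln2$. Thus $\xi\geq1$, and (\ref{der}) gives the claim.

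(vi) The function $y^{k-1}g(y)=(y/(1+y))^k$ is increasing and less than $1$. Hence
$$y_0^{k-1}g(y_0)\leq v^{k-1}g(y_0)e^{-t}\leq1 .\qedhere$$
\end{proof}

\begin{pro}\label{pshape}
The function $E_\emptyset$ decreases strictly to $1$, and $E_A(s)\to\infty$ as $s\to\infty$ for $A\neq\emptyset$. If (\ref{gap}) holds, then moreover:
\begin{itemize}
\item[1.] $E_A$ is strictly increasing on $[0,\infty)$ when $2|A\cap I|\geq r$;
\item[2.] for $A\in\mathcal A$ there is $s_A>0$ such that $E_A$ is strictly decreasing on $[0,s_A]$ and strictly increasing on $[s_A,\infty)$.
\end{itemize}
\end{pro}

\begin{proof}
The first sentence is clear from (\ref{E}). Put $m=|A\cap I|$ and $n=r-m$. By (\ref{der}), $E_A'(s)$ is a positive constant multiple of
$$\Psi(s)=m\,a(s)-n\,b(s)+X(s)-Y(s),$$
where
$$X(s)=\sum_{i\in A\setminus I}a(s+\Delta_i),\qquad Y(s)=\sum_{i\notin A\cup I}b(s+\Delta_i).$$
Condition (\ref{gap}) says that $\sum_{i\notin I}1/(e^{\Delta_i}-1)\leq1$. In particular $\Delta_i\geq\ln2$ for $i\notin I$. So Lemma \ref{l1}(iv), (v) and (\ref{der}) give
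\begin{equation}\label{XY}
0\leq Y\leq1,\qquad -Y'\geq Y,\qquad X\geq0,\qquad X'\geq-X .
\end{equation}

1. Here $m\geq n$ and $m\geq1$, so $\Psi\geq(a-b)-Y>0$ by Lemma \ref{l1}(ii).

2. Here $m<n$. As $s\to0$ we have $b\to\infty$, while $a-b$ and $X$ stay bounded. Hence $\Psi\to-\infty$. Since $E_A\to\infty$, it suffices to show that $\Psi'>0$ at every zero of $\Psi$.

If $m=0$, then (\ref{XY}) and $\gamma>1$ give, at a zero,
$$\Psi'=n\gamma b+X'-Y'>nb-X+Y=0 .$$
If $m\geq1$, we substitute $nb=ma+X-Y$ and use (\ref{XY}) and Lemma \ref{l1}(iii):
$$\Psi'=m(a'+\gamma a)+(X'+\gamma X)-Y'-\gamma Y>\gamma-\gamma Y\geq0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
{\bf Step 1.} Part 1 is Corollary \ref{c2} with all $c_i=\theta-1$. For part 3, Lemma \ref{l1}(i) gives
$$E_{\Phi\setminus\{1\}}(s)\geq1+u(s)+v(s)+(q-2)y_0\geq1+qy_0 .$$
Equality holds throughout if and only if $s=0$ and all $\Delta_i$ vanish.

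{\bf Step 2.} We show that $N(\theta)=2^q-1$ for $\theta>\theta_*$. It is convenient to use $p=y_1$ as the parameter. For $p>0$ let $s(p)=\ln(g(y_0)/g(p))$. For $B\subset\Phi\setminus\{1\}$ define the continuous function
$$F_B(p)=\begin{cases}E_B(s(p)),& p\leq y_0,\\ E_{B\cup\{1\}}(s(p)),& p\geq y_0,\end{cases}$$
and write $F_*=F_{\Phi\setminus\{1\}}$. By Proposition \ref{pred}, each root $p$ of $F_B(p)=\theta$ gives a TISGM with $y_1=p$.

We have $F_B\leq F_*$, and $F_*$ is increasing on $[y_0,\infty)$. So $F_*$ attains its minimum $\theta_*$ at some point $p_*\leq y_0$. If $\Delta_2=0$, then $p_*=y_0$, because $u(s)+v(s)>2y_0$ for $s>0$.

Let $\theta>\theta_*$. Then $F_B(p_*)<\theta$ for every $B$. Moreover $F_B(p)\to\infty$ as $p\to\infty$, and for $B\neq\emptyset$ also as $p\to0$. Hence $F_B=\theta$ has a root $p_B^+>p_*$ for every $B$, and a root $p_B^-<p_*$ for every $B\neq\emptyset$.

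At any root $p$ we have $p\neq p_*$, and therefore $s(p)+\Delta_i>0$ for all $i\geq2$. Thus $B=\{i\geq2:y_i>y_0\}$, and different pairs $(B,p)$ give different measures. We have found $2^q-1$ TISGMs. By part 1 there are no others, and so
\begin{equation}\label{only}
\mbox{the points $p_B^\pm$ are the only roots of }F_B(p)=\theta .
\end{equation}
We write $\mu_B$ for the measure given by $p_B^-$, and $\mu_{B\cup\{1\}}$ for the measure given by $p_B^+$. In this way the TISGMs are labelled by the non-empty subsets of $\Phi$.

{\bf Step 3.} We show that $N(\theta_*)<2^q-1$. By part 1, the equation $F_*=\theta_*$ has finitely many roots. So $F_*>\theta_*$ at points arbitrarily close to $p_*$ on both sides. By (\ref{only}), both roots of $F_*=\theta$ tend to $p_*$ as $\theta\downarrow\theta_*$.

Thus two distinct positive solutions of (\ref{LE}) converge to one positive solution at $\theta=\theta_*$. By homotopy invariance of the degree in a small ball, this solution has multiplicity at least $2$. Proposition \ref{pkey} now gives $N(\theta_*)\leq2^q-2$.

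{\bf Step 4.} We prove (\ref{count}). Fix $B\subset\Phi\setminus I$, and let $N_B$ be the number of vectors (\ref{yA}) with $E_A(s)=\theta$ and $A\setminus I=B$. Then $N(\theta)=\sum_BN_B$.

All sets $A$ with $A\setminus I=B$ have $E_A(0)=\tau_B$. Let $\mathcal A^B$ and $\mathcal A_0^B$ consist of those which belong to $\mathcal A$ and $\mathcal A_0$, respectively. Put $\epsilon=1$ if $B=\emptyset$, and $\epsilon=0$ otherwise. Then $|\mathcal A^B|=n_r+1-\epsilon$, and $n_r+1$ of the sets satisfy $2|A\cap I|>r$. By Proposition \ref{pshape}, $\theta_A<\tau_B$ for $A\in\mathcal A^B$, and $\theta_A=\tau_B$ for $A\in\mathcal A_0^B$. Propositions \ref{pred} and \ref{pshape} give three cases.

If $\theta<\tau_B$, only $A=\emptyset$ and the sets in $\mathcal A^B$ contribute:
$$N_B=\epsilon+2\,\#\{A\in\mathcal A^B:\theta_A<\theta\}+\#\{A\in\mathcal A^B:\theta_A=\theta\}.$$
If $\theta=\tau_B$, there is one vector with $s=0$, and one with $s>0$ for each $A\in\mathcal A^B$:
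$$N_B=1+|\mathcal A^B|=\epsilon+2|\mathcal A^B|-n_r .$$
If $\theta>\tau_B$, each non-empty $A$ contributes one vector:
$$N_B=|\mathcal A^B|+|\mathcal A_0^B|+n_r+1=\epsilon+2|\mathcal A^B|+|\mathcal A_0^B| .$$
Summing over $B$ we obtain (\ref{count}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Here $\Delta_i=\beta(\alpha_1-\alpha_i)$, so (\ref{gap}) holds for large $\beta$. For $A\neq\emptyset$ put $\Delta_A=\max_{i\in A}\Delta_i$. By Lemma \ref{l1}(vi) there is a constant $c=c(k,q)$ such that
$$y_0\,e^{\Delta_A/(k-1)}\leq\theta_A\leq\tau_A\leq c\,e^{\Delta_A/(k-1)} .$$
Also $\tau_\emptyset\leq1+qy_0$. Let $\Lambda=\{i:\alpha_1-\alpha_i<(k-1)J\}$. For large $\beta$, the number $\theta=e^{\beta J}$ exceeds $\tau_A$ if $A\subset\Lambda$, and it is less than $\theta_A$ otherwise.

By Proposition \ref{pshape}, the equation $E_A(s)=\theta$ has exactly one root if $\emptyset\neq A\subset\Lambda$, and none for other $A$. These roots are positive. Proposition \ref{pred} gives $2^{|\Lambda|}-1$ measures.
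\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
{\bf Step 1.} We first locate $\lambda$. For a boundary law normalized as in Proposition \ref{pred}, formula (\ref{P}) becomes
$$P_{ij}=\pi_i\delta_{ij}+(1-\pi_i)\nu_j,\qquad \pi_i=\frac{y_i}{1+y_i},\qquad \nu_j=\frac{y_j}{\theta-1}.$$
So the chain copies the spin $i$ with probability $\pi_i$, and otherwise draws a new spin from the probability vector $\nu$. Let $\pi_{(1)}\geq\pi_{(2)}$ be the two largest of the $\pi_i$, and let $o$ be an index with $\pi_o=\pi_{(1)}$.

The matrix $P$ is diagonally similar to ${\rm diag}(\pi_i)+cc^T$, where $c_i=\sqrt{\nu_i(1-\pi_i)}$. By interlacing,
\begin{equation}\label{int}
\pi_{(2)}\leq\lambda\leq\pi_{(1)},
\end{equation}
and all further eigenvalues are at most $\pi_{(2)}$.

Suppose that $\pi_{(2)}<\pi_{(1)}$. On $(\pi_{(2)},\pi_{(1)})$ the function $R(x)=\sum_j\nu_j/(x-\pi_j)$ decreases from $+\infty$ to $-\infty$. At its zero $x$, the vector with entries $(1-\pi_j)/(x-\pi_j)$ has $\nu$-mean $1+(1-x)R(x)=1$. It is therefore an eigenvector of $P$ with eigenvalue $x$. Hence this zero is $\lambda$.

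{\bf Step 2.} We prove part 1 by a disagreement coupling in the spirit of \cite{MSW}, with weights adapted to $\lambda$. There are numbers $f_j>0$, $j\neq o$, and $f_o=0$ such that
\begin{equation}\label{f}
\pi_jf_j+(\pi_o-\pi_j)\sum_l\nu_lf_l\leq\lambda f_j,\qquad j\neq o .
\end{equation}
Indeed, if $\pi_{(2)}=\pi_{(1)}$, then $\lambda=\pi_o$, and we take $f_j=1$ for $j\neq o$. Otherwise we take $f_j=(\pi_o-\pi_j)/(\lambda-\pi_j)$. Then $\sum_l\nu_lf_l=1+(\pi_o-\lambda)R(\lambda)=1$, and (\ref{f}) is an equality.

Fix $n\geq1$ and a configuration on $V_n$. Let $\sigma'$ be the chain conditioned on this configuration, and let $\sigma$ be the chain conditioned to equal $o$ on $V_n$. We couple them outside $V_n$, independently along different edges. If they agree at a vertex, they agree at its successors. If the pair at a vertex is $(o,j)$ with $j\neq o$, we draw $l$ from $\nu$, and the pair at a given successor is
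$$(o,j),\quad(o,l),\quad(l,l)\qquad\mbox{with probabilities}\qquad \pi_j,\quad\pi_o-\pi_j,\quad1-\pi_o .$$
Both marginals are correct, and every disagreement has the form $(o,j)$.

For $m\geq n$ let $Z_m$ be the sum of $f_{\sigma'(x)}$ over the disagreements $x\in W_m$. By (\ref{f}) and $k\lambda\leq1$, this is a non-negative supermartingale. So the number of disagreements per level is almost surely bounded. A level with at most $K$ disagreements is followed by a level with none with conditional probability at least $(1-\pi_o)^{kK}$. Hence, almost surely, there are only finitely many disagreements.

It follows that the conditional probability of a tail event given the spins in $V_n$ does not depend on these spins. As $n$ is arbitrary, the tail $\sigma$-algebra is trivial. So the measure is extreme by \cite[Theorem 7.7]{Ge}.

{\bf Step 3.} Let $\theta>\theta_*$. We show that $k\lambda\leq1$ for each of the $q$ measures $\mu_{\{j\}}$, which proves part 2. Note that $\pi_i\leq1/k$ if and only if $y_i\leq y_0$. If all $y_i\leq y_0$, the claim follows from (\ref{int}).

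In the remaining case, $y$ is given by (\ref{yA}) with $A=\{j\}$ and some $s>0$. Thus $\pi_{(2)}<1/k<\pi_{(1)}$. By (\ref{only}), $E_{\{j\}}>\theta$ on $(s,\infty)$, and so $E'_{\{j\}}(s)\geq0$. Using (\ref{ode}) we get
$$R(1/k)=\frac k{\theta-1}\sum_i\frac{y_i(1+y_i)}{1-(k-1)y_i}=-\frac{k}{\theta-1}\,E'_{\{j\}}(s)\leq0=R(\lambda).$$
Since $R$ is decreasing, $\lambda\leq1/k$.

{\bf Step 4.} Let $\theta>\theta_{KS}$. Since $\kappa>y_0$, we have $\theta_{KS}=F_*(\kappa)>F_*(y_0)\geq\theta_*$. In particular $F_B(y_0)<\theta$ for all $B$, and so $p_B^+>y_0$ by (\ref{only}). Thus each $\mu_A$ is given by (\ref{yA}) with the same set $A$ and some $s$.

From $E_\Phi(s)\geq E_A(s)=\theta>E_\Phi(s(\kappa))$ we get $s>s(\kappa)$. Hence $y_i>\kappa$, that is, $\pi_i>1/\sqrt k$, for all $i\in A$. If $|A|\geq2$, then (\ref{int}) gives $k\lambda^2>1$. By the Kesten--Stigum theorem \cite{KS} (see also \cite{MP}), a Markov chain on $\Gamma^k$ with $k\lambda^2>1$ has a non-trivial tail. So $\mu_A$ is not extreme. Together with Step 3 this proves part 3.
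\end{proof}

\begin{thebibliography}{99}

\bibitem{AHKM} A. Abbondandolo, F. Henning, C. K\"ulske, P. Majer, Infinite-volume states with irreducible localization sets for gradient models on trees, {\it J. Stat. Phys.} {\bf 191} (2024).

\bibitem{AM} A. Abbondandolo, P. Majer, Gibbs measures on Cayley trees and homoclinic orbits, arXiv:2610.33287.

\bibitem{BR} L.V. Bogachev, U.A. Rozikov, On the uniqueness of Gibbs measure in the Potts model on a Cayley tree with external field, {\it J. Stat. Mech.} (2019), 073205; arXiv:1903.11440.

\bibitem{Ge} H.-O. Georgii, {\it Gibbs Measures and Phase Transitions}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{GH} P. Griffiths, J. Harris, {\it Principles of Algebraic Geometry}, Wiley, New York, 1978.

\bibitem{JL} J. Jiang, S. Lang, The free state for the Potts model on Cayley trees is either extremal or glassy, arXiv:2607.05138.

\bibitem{KS} H. Kesten, B.P. Stigum, Additional limit theorems for indecomposable multidimensional Galton--Watson processes, {\it Ann. Math. Statist.} {\bf 37} (1966), 1463--1481.

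\bibitem{KRs} C. K\"ulske, U.A. Rozikov, Extremality of translation-invariant phases for a three-state SOS-model on the binary tree, {\it J. Stat. Phys.} {\bf 160} (2015), 659--680.

\bibitem{KR} C. K\"ulske, U.A. Rozikov, Fuzzy transformations and extremality of Gibbs measures for the Potts model on a Cayley tree, {\it Random Structures Algorithms} {\bf 50} (2017), 636--678.

\bibitem{KRK} C. K\"ulske, U.A. Rozikov, R.M. Khakimov, Description of the translation-invariant splitting Gibbs measures for the Potts model on a Cayley tree, {\it J. Stat. Phys.} {\bf 156} (2014), 189--200.

\bibitem{MA} R.S. MacKay, S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, {\it Nonlinearity} {\bf 7} (1994), 1623--1643.

\bibitem{MSW} F. Martinelli, A. Sinclair, D. Weitz, Fast mixing for independent sets, colorings, and other models on trees, {\it Random Structures Algorithms} {\bf 31} (2007), 134--172.

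\bibitem{MP} E. Mossel, Y. Peres, Information flow on trees, {\it Ann. Appl. Probab.} {\bf 13} (2003), 817--844.

\bibitem{Ro} U.A. Rozikov, {\it Gibbs Measures on Cayley Trees}, World Scientific, Singapore, 2013.

\bibitem{RS} U.A. Rozikov, Yu.M. Suhov, Gibbs measures for SOS models on a Cayley tree, {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 9} (2006), 471--488.

\bibitem{Si} R. Sinkhorn, Diagonal equivalence to matrices with prescribed row and column sums, {\it Amer. Math. Monthly} {\bf 74} (1967), 402--405.

\end{thebibliography}

\end{document}
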